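\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\spt}{spt}
\newcommand{\pb}{\overline{p}}
\allowdisplaybreaks

\begin{document}

\title{Quotients of crank and rank moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garvan proved that each even crank moment $M_{2k}(n)$ exceeds the rank moment
$N_{2k}(n)$. We show that for every $n\ge2$ the quotient $M_{2k}(n)/N_{2k}(n)$
is strictly increasing in $k$. This follows from the same property of the
symmetrized moments, and it gives the best factor, uniform in $k$, in Garvan's
inequality. For large $n$ we also prove a pointwise version: the quotient
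$M(m,n)/N(m,n)$ of the crank and rank counts is strictly increasing for
$0\le m\le n-72$, and this range cannot be extended.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $N(m,n)$ and $M(m,n)$ count the partitions of $n$ with rank $m$ and with
crank $m$, with the usual convention $M(\pm1,1)=1$, $M(0,1)=-1$. Atkin and
Garvan \cite{At-Ga} introduced the moments
$$
N_{2k}(n)=\sum_m m^{2k}N(m,n),\qquad M_{2k}(n)=\sum_m m^{2k}M(m,n).
$$
It is known that $M_2(n)=2np(n)$, where $p(n)$ is the partition function. By
a theorem of Andrews \cite{An08}, $M_2(n)-N_2(n)=2\spt(n)$, where $\spt(n)$
counts smallest parts in the partitions of $n$. Garvan \cite{Ga11} proved that
\begin{equation}\label{eq:garvan}
M_{2k}(n)>N_{2k}(n)\qquad(k,n\ge1).
\end{equation}
He worked with the symmetrized moments
$$
\eta_{2k}(n)=\sum_m\binom{m+k-1}{2k}N(m,n),\qquad
\mu_{2k}(n)=\sum_m\binom{m+k-1}{2k}M(m,n),
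$$
and used Bailey pairs to show that $\spt_k(n)=\mu_{2k}(n)-\eta_{2k}(n)$ is a
weighted count of partitions.

Andrews, Chan and Kim \cite{An-Ch-Ki} extended \eqref{eq:garvan} to the
positive moments of odd order, and Dixit and Yee \cite{Di-Ye} extended it to
Garvan's higher ranks. Chen, Ji and Zang \cite{Ch-Ji-Za} proved a conjecture
of Andrews, Dyson and Rhoades \cite{An-Dy-Rh} which can be written
\begin{equation}\label{eq:CJZ}
\sum_{r\ge m}M(r,n)\ge\sum_{r\ge m}N(r,n)\qquad(m\ge1),
\end{equation}
and which implies both the even and the odd moment inequalities. In
\cite{Ch-Ji-Za2} they matched the partitions of $n$ so that the absolute crank
exceeds the absolute rank by $0$ or $1$. For fixed $k$, Bringmann, Mahlburg and
Rhoades \cite{Br-Ma-Rh} found the asymptotics of $M_{2k}(n)$ and of
$M_{2k}(n)-N_{2k}(n)$.

We show that \eqref{eq:garvan} is a consequence of a chain of inequalities,
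valid for all $n$ and $k$, whose first link is $\spt(n)>0$.

\begin{theorem}\label{thm:main}
For every $n\ge1$,
\begin{equation}\label{eq:symchain}
0<\frac{\spt_1(n)}{\mu_2(n)}<\frac{\spt_2(n)}{\mu_4(n)}<\cdots
<\frac{\spt_n(n)}{\mu_{2n}(n)}=1 .
\end{equation}
For every $n\ge2$,
\begin{equation}\label{eq:chain}
1<\frac{M_2(n)}{N_2(n)}<\frac{M_4(n)}{N_4(n)}<\frac{M_6(n)}{N_6(n)}<\cdots .
\end{equation}
\end{theorem}

This is not a formal consequence of \cite{Ch-Ji-Za,Ch-Ji-Za2}. For instance,
the sets $\{2,3\}$ and $\{1,3\}$ can be matched in the way just described, and
the quotient of their $2k$-th moments decreases to $1$.

Theorem \ref{thm:main} reduces the search for the best factor in
\eqref{eq:garvan} to the case $k=1$, where a bound of Dawsey and Masri
\cite{Da-Ma} is available.

\begin{cor}\label{cor:sharp}
For all $k,n\ge1$,
$$
M_{2k}(n)-N_{2k}(n)\ \ge\ \frac{\spt(n)}{np(n)}\,M_{2k}(n)\ >\
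\frac{\sqrt6}{\pi\sqrt n}\,M_{2k}(n).
$$
The first factor is best possible for each $n$, and the constant $\sqrt6/\pi$
cannot be increased.
\end{cor}

The natural pointwise statement behind both \eqref{eq:CJZ} and
\eqref{eq:chain} is that $M(m,n)/N(m,n)$ increases with $|m|$. This is false
when $|m|$ is close to $n$. For large $n$ we find exactly where it first fails.

\begin{theorem}\label{thm:point}
There is an $n_0$ such that for all $n\ge n_0$,
$$
\frac{M(0,n)}{N(0,n)}<\frac{M(1,n)}{N(1,n)}<\cdots<\frac{M(n-72,n)}{N(n-72,n)},
$$
while the next quotient is smaller than the last one shown.
\end{theorem}

\begin{cor}\label{cor:point}
The following hold for all sufficiently large $n$.
\begin{enumerate}
\item[(a)] There is a real number
$m_0=\frac{\sqrt{6n}}{\pi}\log(2+\sqrt3)+O(1)$ such that $M(m,n)<N(m,n)$ for
$|m|<m_0$, and $M(m,n)>N(m,n)$ for $m_0<|m|\le n-8$.
\item[(b)] The left side of \eqref{eq:CJZ} divided by the right side is
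strictly increasing for $0\le m\le n-26$.
\item[(c)] The quotient $\sum_{m\ge1}m^sM(m,n)\big/\sum_{m\ge1}m^sN(m,n)$ is a
strictly increasing function of the real variable $s\ge1$.
\end{enumerate}
\end{cor}

The closest earlier work on the counts themselves is that of Liu and Zhou
\cite{Li-Zh}, who gave uniform asymptotic formulas for $M(m,n)-N(m,n)$. The
leading term in Lemma \ref{lem:expansion} below, and with it the approximate
position of $m_0$, should be credited to them. The monotonicity requires two
further terms. Log-concavity of $M(m,n)$ and of $N(m,n)$ separately was studied
by Zhou \cite{Zh}, and was proved in the conjectured ranges by Mao and Shi
\cite{Ma-Sh} and by Mao, Shi and Zhu \cite{Ma-Sh-Zh}. The number $72$ comes
from a result of Zhou.

In Section \ref{sec:alt} we bound $\spt_k(n)$ and $\eta_{2k}(n)$ using the
first two terms of their generating series. In Section \ref{sec:mono} we compare
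these two terms. Theorem \ref{thm:main} and Corollary \ref{cor:sharp} are proved
in Section \ref{sec:moments}, and Theorem \ref{thm:point} and Corollary
\ref{cor:point} in Section \ref{sec:counts}. Section \ref{sec:remarks} says what
remains open, and Section \ref{sec:table} contains a short table needed in
Section \ref{sec:mono}.

\section{Symmetrized moments as alternating sums}\label{sec:alt}

We write $X(n)$ for the coefficient of $q^n$ in a power series $X$, so that
$X(n)=0$ for $n<0$. Inequalities between series are coefficientwise. The symbols
$\mu_{2k}$, $\eta_{2k}$ and $\spt_k$ also denote the generating functions. Let
$$
P=\frac1{(q;q)_\infty},\qquad u_j=\frac{q^j}{(1-q^j)^2}.
$$
The series $(1-q)P$ counts partitions without ones, so its coefficients are
nonnegative. We start from the following identities.

\begin{theorem}[Andrews \cite{An07}, Garvan {\cite[Theorems 2.1, 2.2]{Ga11}}]
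For $k\ge1$,
\begin{align*}
\eta_{2k}&=P\sum_{j\ge1}(-1)^{j-1}q^{j(3j-1)/2}(1+q^j)u_j^k,\\
\mu_{2k}&=P\sum_{j\ge1}(-1)^{j-1}q^{j(j-1)/2}(1+q^j)u_j^k.
\end{align*}
\end{theorem}

Thus $\eta_{2k}=\sum_j(-1)^{j-1}E_{k,j}$ and $\spt_k=\sum_j(-1)^{j-1}D_{k,j}$,
where
$$
E_{k,j}=q^{j(3j-1)/2}(1+q^j)u_j^kP,\qquad
D_{k,j}=q^{j(j-1)/2}(1-q^{j^2})(1+q^j)u_j^kP .
$$
We give names to the first two terms:
$$
F_k=D_{k,1}=(1-q^2)u_1^kP,\qquad G_k=D_{k,2}=q(1-q^4)(1+q^2)u_2^kP .
$$
We also put $F_0=(1-q^2)P$. Then $F_k(n)>0$ exactly when $n\ge k$, and $F_k(n)$
is nondecreasing in $n$ when $k\ge1$. Moreover
\begin{equation}\label{eq:EFG}
E_{k,1}=\frac{q}{1-q}\,F_k,\qquad E_{k,2}=\frac{q^4}{1-q^4}\,G_k,
\end{equation}
and
\begin{equation}\label{eq:F1G1}
F_1=\frac{q(1+q)^2}{1-q^2}\,P,\qquad G_1=\frac{q^3(1+q^2)^2}{1-q^2}\,P .
\end{equation}

\begin{lemma}\label{lem:leibniz}
For $j,k\ge1$,
$$
0\le E_{k,j+1}\le E_{k,j},\qquad
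0\le D_{k,j+1}\le\Bigl(\frac{j}{j+1}\Bigr)^{2k-2}D_{k,j}.
$$
\end{lemma}

\begin{proof}
Write $(1+q)u_1^k=\sum_mw(m)q^m$. Then $w(m)=0$ for $m<k$, and for $m\ge k$
$$
w(m)=\binom{m+k-1}{2k-1}+\binom{m+k-2}{2k-1}
=\frac{2m-1}{(2k-1)!}\prod_{i=1}^{k-1}
\bigl((m-\tfrac12)^2-(i-\tfrac12)^2\bigr).
$$
Hence $w(m)/(m-\frac12)^{2k-1}$ is nonnegative and nondecreasing for $m\ge1$.
The first assertion holds because
$E_{k,j}(n)=\sum_mw(m)\,p(n-j(3j-1)/2-jm)$ and $p$ is nondecreasing.

For the second, let $\ell_j=\ell_j(r)=\lfloor r/j-(j-1)/2\rfloor$. We have
\begin{align*}
D_{k,j}&=(1-q)P\cdot q^{j(j-1)/2}\,\frac{1-q^j}{1-q}\cdot
\frac{1-q^{j^2}}{1-q^j}\sum_mw(m)q^{jm}\\
&=(1-q)P\,\sum_{r\ge0}q^r\sum_{i=0}^{j-1}w(\ell_j-i),
\end{align*}
so it suffices to compare the inner sums for each $r$. Now
$$
\frac{j+1}{j}\,\ell_{j+1}\le\frac rj-\frac{j+1}2<\ell_j .
$$
Therefore $\ell_j-i-\frac12\ge\frac{j+1}j(\ell_{j+1}-i-\frac12)$ for $i\ge0$,
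and so
$$
w(\ell_{j+1}-i)\le\Bigl(\frac j{j+1}\Bigr)^{2k-1}w(\ell_j-i).
$$
(The left side is zero if $\ell_{j+1}-i\le0$.) Since $w$ is nondecreasing,
$$
\sum_{i=0}^{j}w(\ell_{j+1}-i)\le\frac{j+1}{j}\sum_{i=0}^{j-1}w(\ell_{j+1}-i)
\le\Bigl(\frac j{j+1}\Bigr)^{2k-2}\sum_{i=0}^{j-1}w(\ell_j-i),
$$
as required.
\end{proof}

\begin{theorem}\label{thm:twoterm}
For $k\ge1$,
$$
E_{k,1}-E_{k,2}\le\eta_{2k}\le E_{k,1},\qquad
F_k-G_k\le\spt_k\le F_k-\tfrac12G_k .
$$
\end{theorem}

\begin{proof}
By Lemma \ref{lem:leibniz} both alternating sums have nonincreasing terms. This
gives the first three inequalities. For $k\ge2$ it also gives
$\spt_k\le F_k-G_k+D_{k,3}\le F_k-\frac59G_k$.

It remains to prove the last inequality for $k=1$. The number
$\spt_1(n)=\spt(n)$ counts pairs $(\lambda,i)$, where $\lambda$ is a partition of
$n$ whose smallest part $j$ occurs at least $i\ge1$ times. The pairs with $j=1$
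and $j=2$ have generating functions $qP/(1-q)$ and $q^2(1-q)P/(1-q^2)$. If
$j\ge3$, replace $i$ copies of $j$ by $i-1$ twos and $i(j-2)-1$ ones. The result
is a partition of $n-3$. Its number of twos determines $i$, and its number of
ones then determines $j$, so this map is injective. Hence
$$
\spt_1\le\Bigl(\frac q{1-q}+\frac{q^2}{1+q}+q^3\Bigr)P
=F_1-\tfrac12G_1-\tfrac12(q^3+q^5)P,
$$
where the equality follows from \eqref{eq:F1G1}.
\end{proof}

\section{Monotone quotients of coefficients}\label{sec:mono}

The quotient $G_k(n)/F_k(n)$ need not be monotone in $n$. For $k=1$ and
$3\le n\le6$ it equals $\frac16$, $\frac1{11}$, $\frac5{19}$, $\frac6{31}$. In
this section we show that it is monotone on each parity class.

\begin{definition}
Let $X$ and $Y$ be power series with nonnegative coefficients, and let $d$ be $1$
or $2$. We write $X\succeq_dY$ if
$$
X(i)Y(n)\le X(n)Y(i)\qquad\text{whenever $i\le n$ and $i\equiv n\pmod d$.}
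$$
\end{definition}

Clearly $X\succeq_1Y$ implies $X\succeq_2Y$. The next lemma is standard in the
theory of total positivity \cite{Ka}.

\begin{lemma}\label{lem:order}
Suppose that $X\succeq_dY$.
\begin{enumerate}
\item[(i)] The relation persists when $X$ and $Y$ are both multiplied by $q$, or
both by $1/(1-cq^d)$ with $c>0$.
\item[(ii)] Suppose also that $Y\succeq_dZ$, and that $Y(n)=0$ implies $X(i)=0$
for all $i\le n$. Then $X\succeq_dZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $q$ is only a shift. Fix $0\le r<d$ and put
$x_a=c^{-a}X(r+ad)$, $y_a=c^{-a}Y(r+ad)$. The coefficient of $q^{r+ld}$ in
$X/(1-cq^d)$ is $c^l\sum_{a\le l}x_a$, and for $i\le l$
$$
\sum_{a\le l}x_a\sum_{a\le i}y_a-\sum_{a\le i}x_a\sum_{a\le l}y_a
=\sum_{a\le i<b\le l}(x_by_a-x_ay_b)\ge0 .
$$
This proves (i). In (ii) we may assume $Y(n)>0$, and we divide
$X(i)Y(n)Z(n)\le X(n)Y(i)Z(n)\le X(n)Y(n)Z(i)$ by $Y(n)$.
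\end{proof}

Nicolas \cite{Ni} and DeSalvo and Pak \cite{De-Pa} proved that
\begin{equation}\label{eq:logconcave}
p(i)^2>p(i-1)p(i+1)\qquad(i\ge26).
\end{equation}
We need two variants which hold for small $i$ too. Put
$$
\pb(i)=\sum_{r\le i}p(r),\qquad \kappa(i)=\frac{\pb(i-1)}{\pb(i)},\qquad
\rho(i)=\frac{p(i-2)}{p(i)}.
$$

\begin{lemma}\label{lem:p}
The sequence $\kappa(i)$ is nondecreasing for $i\ge0$, and $\rho(i)$ is
nondecreasing for $i\ge3$. Also $\rho(0)=\rho(1)=0$ and
$\rho(2)=\rho(8)=\frac12$.
\end{lemma}

\begin{proof}
The special values are immediate. The inequalities $\kappa(i)\le\kappa(i+1)$ for
$i\le26$ and $\rho(i)\le\rho(i+1)$ for $3\le i\le26$ are verified in Section
\ref{sec:table}. For $i\ge27$ the latter is the product of the cases $i-1$ and
$i$ of \eqref{eq:logconcave}. Next, $\kappa(i+1)$ is the mediant of $\kappa(i)$
and $p(i)/p(i+1)$. If $i\ge26$ and $\kappa(i)\le\kappa(i+1)$, it follows that
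$$
\kappa(i+1)\le\frac{p(i)}{p(i+1)}<\frac{p(i+1)}{p(i+2)},
$$
and hence $\kappa(i+1)\le\kappa(i+2)$.
\end{proof}

\begin{theorem}\label{thm:order}
For $k\ge1$ we have $F_k\succeq_1F_{k-1}$ and $G_k\succeq_2F_k$.
\end{theorem}

\begin{proof}
For $n=0,1,2,3$ the quotient $F_1(n)/F_0(n)$ equals $0,1,3,3$. For $n\ge3$ it is
$$
\frac{\pb(n-1)+\pb(n-2)}{p(n)-p(n-2)}
=\frac{\kappa(n)(1+\kappa(n-1))}{(1-\kappa(n))(1-\rho(n))},
$$
which is nondecreasing by Lemma \ref{lem:p}. So $F_1\succeq_1F_0$. Multiplying by
$u_1^{k-1}$ and using Lemma \ref{lem:order}(i), we obtain the first relation.

We prove the second by induction on $k$. By \eqref{eq:F1G1} and Lemma
\ref{lem:order}(i), the case $k=1$ follows from $X\succeq_2Y$, where
$$
X(n)=p(n-2)+2p(n-4)+p(n-6),\qquad Y(n)=p(n)+2p(n-1)+p(n-2).
$$
The values of $X(n)/Y(n)$ for $n=0,2,4,6,8$ and for $n=1,3,5,7,9$ are
$$
0<\tfrac15<\tfrac4{13}<\tfrac{10}{30}<\tfrac{23}{63}\qquad\text{and}\qquad
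0<\tfrac18<\tfrac5{20}<\tfrac{14}{44}<\tfrac{32}{89}.
$$
Let $n\ge10$ and $c=\rho(n-2)$. By Lemma \ref{lem:p}, $p(i-2)\le c\,p(i)$ for
$i\le n-2$, and $p(i-2)\ge c\,p(i)$ for $i\ge n-2$. Thus $X(n-2)\le cX(n)$ and
$Y(n-2)\ge cY(n)$. This proves $X\succeq_2Y$.

For the inductive step we use the identity $u_1=u_2(4+1/u_1)$, which gives
\begin{equation}\label{eq:rec}
F_{k+1}=4u_2F_k+u_2F_{k-1}\qquad(k\ge1).
\end{equation}
By Lemma \ref{lem:order}(i), multiplication by $u_2$ preserves $\succeq_2$. So
$u_2F_k\succeq_2u_2F_{k-1}$, and \eqref{eq:rec} yields $u_2F_k\succeq_2F_{k+1}$.
If $G_k\succeq_2F_k$, then also $G_{k+1}=u_2G_k\succeq_2u_2F_k$. The coefficients
of $u_2F_k$ are positive from $q^{k+2}$ on, and $q^{2k+3}$ divides $G_{k+1}$.
Hence Lemma \ref{lem:order}(ii) gives $G_{k+1}\succeq_2F_{k+1}$.
\end{proof}

\begin{cor}\label{cor:quarter}
Let $n\ge k\ge1$ and $t=G_k(n)/F_k(n)$. Then $0\le t\le1$, and
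$$
G_{k+1}(n)\le\frac t4\,F_{k+1}(n),\qquad E_{k,2}(n)\le\frac t4\,E_{k,1}(n).
$$
\end{cor}

\begin{proof}
Lemma \ref{lem:leibniz} gives $0\le t\le1$. By Theorem \ref{thm:order},
$G_k(n-2i)\le tF_k(n-2i)$ for $i\ge0$. Hence by \eqref{eq:rec},
$$
G_{k+1}(n)=\sum_{i\ge1}i\,G_k(n-2i)\le t\,(u_2F_k)(n)\le\frac t4F_{k+1}(n).
$$
By \eqref{eq:EFG}, and since the coefficients of $F_k$ are nondecreasing,
$$
E_{k,2}(n)=\sum_{i\ge1}G_k(n-4i)\le t\sum_{i\ge1}F_k(n-4i)
\le\frac t4\sum_{i\ge1}F_k(n-i)=\frac t4E_{k,1}(n).
$$
\end{proof}

\section{Quotients of moments}\label{sec:moments}

We treat the symmetrized moments first and then pass to the ordinary ones.

\begin{proof}[Proof of \eqref{eq:symchain}]
By Theorem \ref{thm:twoterm} and Corollary \ref{cor:quarter},
$\eta_{2k}(n)>0$ for $k<n$ and $\eta_{2k}(n)=0$ for $k\ge n$. Also
$\spt_n(n)=1$, $\spt_k(n)=0$ for $k>n$, and $\spt_1(n)>0$. Since
$\mu_{2k}=\spt_k+\eta_{2k}$, it remains to show that
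$$
\frac{\spt_k(n)}{\eta_{2k}(n)}<\frac{\spt_{k+1}(n)}{\eta_{2k+2}(n)}
\qquad(1\le k\le n-2).
$$
Put $\omega_k=F_k(n)/E_{k,1}(n)$, so that $1/\omega_k=\sum_{i<n}F_k(i)/F_k(n)$.
By Theorem \ref{thm:order} no term of this sum increases when $k$ is replaced by
$k+1$, and the term $i=k$ drops from a positive value to zero. Hence
$\omega_k<\omega_{k+1}$.

Let $t=G_k(n)/F_k(n)$. Theorem \ref{thm:twoterm} and Corollary
\ref{cor:quarter} give
\begin{align*}
\spt_k(n)&\le(1-\tfrac t2)F_k(n),&\eta_{2k}(n)&\ge(1-\tfrac t4)E_{k,1}(n),\\
\spt_{k+1}(n)&\ge(1-\tfrac t4)F_{k+1}(n),&\eta_{2k+2}(n)&\le E_{k+1,1}(n).
\end{align*}
As $1-\frac t2\le(1-\frac t4)^2$, we conclude that
$$
\frac{\spt_k(n)}{\eta_{2k}(n)}\le\frac{1-t/2}{1-t/4}\,\omega_k
\le\Bigl(1-\frac t4\Bigr)\omega_k<\Bigl(1-\frac t4\Bigr)\omega_{k+1}
\le\frac{\spt_{k+1}(n)}{\eta_{2k+2}(n)} .
$$
\end{proof}

\begin{example}[$n=5$]
Here \eqref{eq:symchain} reads
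$0<\frac{14}{35}<\frac{35}{56}<\frac{28}{36}<\frac9{10}<\frac11$.
\end{example}

\begin{proof}[Proof of \eqref{eq:chain}]
Garvan \cite[Theorem 4.3]{Ga11} showed that
$$
M_{2k}(n)=\sum_{j\ge1}(2j)!\,S^*(k,j)\,\mu_{2j}(n),\qquad
N_{2k}(n)=\sum_{j\ge1}(2j)!\,S^*(k,j)\,\eta_{2j}(n).
$$
Here $S^*(k,j)=0$ unless $1\le j\le k$, $S^*(1,1)=1$, and
$S^*(k+1,j)=S^*(k,j-1)+j^2S^*(k,j)$. Equivalently,
$$
H_j:=\sum_kS^*(k,j)q^k=\prod_{i=1}^j\frac q{1-i^2q}.
$$
Every series $X$ with nonnegative coefficients satisfies $X\succeq_11$. For $j<l$
we take $X=H_l/H_j$ and multiply by $H_j$. Lemma \ref{lem:order}(i) gives
$H_l\succeq_1H_j$, so that
$$
\delta_{j,l}:=S^*(k,j)S^*(k+1,l)-S^*(k,l)S^*(k+1,j)\ge0 .
$$
Omitting the argument $n$, we have
$$
M_{2k+2}N_{2k}-M_{2k}N_{2k+2}
=\sum_{j<l}(2j)!\,(2l)!\,\delta_{j,l}\,(\eta_{2j}\mu_{2l}-\eta_{2l}\mu_{2j}).
$$
The last factor is positive for $l\le n$ by \eqref{eq:symchain}, and zero for
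$l>n$. Since $\delta_{1,2}=1+3S^*(k,2)>0$, the sum is positive when $n\ge2$.
Finally $M_2(n)>N_2(n)$, and all $N_{2k}(n)$ are positive for $n\ge2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
We have $N_2(n)/M_2(n)=1-\spt(n)/(np(n))$. So the first inequality is an equality
if $k=1$ or $n=1$, and otherwise follows from \eqref{eq:chain}. Dawsey and Masri
\cite[Theorem 1.2]{Da-Ma} proved that $\spt(n)>\frac{\sqrt{6n}}\pi p(n)$ for
$n\ge5$. This also holds for $n\le4$, where $\spt(n)=1,3,5,10$. The constant is
optimal because $\spt(n)\sim\frac{\sqrt{6n}}\pi p(n)$, by Bringmann \cite{Br}.
\end{proof}

\section{Quotients of crank and rank counts}\label{sec:counts}

For $m\ge0$ and $n\ge2$, the generating functions in \cite{At-Sw} and
\cite{An-Ga,Ga88} show that $M(m,n)$ and $N(m,n)$ are the cases $a=\frac12$ and
$a=\frac32$ of
\begin{equation}\label{eq:Aa}
A_a(m,n)=\sum_{j\ge1}(-1)^{j-1}
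\Bigl(p\bigl(n-aj^2-(m-\tfrac12)j\bigr)-p\bigl(n-aj^2-(m+\tfrac12)j\bigr)\Bigr).
\end{equation}
Let $C=\pi\sqrt{2/3}$. By Hardy and Ramanujan \cite{Ha-Ra},
\begin{equation}\label{eq:HR}
p(\nu)=\phi(\nu)+O(e^{C\sqrt\nu/2}),\qquad\text{where}\quad
\phi\bigl(y+\tfrac1{24}\bigr)=\frac{e^{C\sqrt y}}{4\sqrt3\,y}
\Bigl(1-\frac1{C\sqrt y}\Bigr).
\end{equation}
Throughout this section $n$ is large. We put $g=\log\phi$, $L=\log n$, and
$$
\beta=g'(n)=\frac\pi{\sqrt{6n}}+O\Bigl(\frac1n\Bigr),\qquad
\gamma=\frac{g''(n)}{\beta^3}=-\frac3{\pi^2}+o(1),\qquad
\xi=\xi(\tau)=\frac1{1+e^\tau}.
$$
The letter $c$ in an exponent denotes an absolute constant, not always the same.
All polynomials below have bounded degree and bounded real coefficients. The
coefficients may depend on $n$ and $a$, but not on $m$.

\begin{lemma}\label{lem:expansion}
Uniformly for $0\le m\le\sqrt n\,L^2+1$, the numbers $M(m,n)$ and $N(m,n)$ are
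positive and
$$
\log\frac{M(m,n)}{N(m,n)}
=\beta K_1(\tau)+\beta^2K_2(\tau)+\beta^3K_3(\tau)+O(\beta^4L^c),
\qquad\tau=\beta m .
$$
Each $K_r$ is a polynomial in $\tau$ and $\xi$, and is an even function of
$\tau$. Moreover
$$
K_1(\tau)=1-\frac3{1+\cosh\tau},\qquad
K_2(\tau)=\gamma(1-\tau)+\xi\cdot(\text{a polynomial in $\tau$ and $\xi$}).
$$
\end{lemma}

\begin{proof}
Note that $0\le\tau\le2L^2$. Let $\Psi(w)=\phi(n-w/\beta)/\phi(n)$ and
$\psi=-\Psi'$. For fixed $r\ge1$ we have $g^{(r)}(y)=O(\beta^{2r-1})$ in the
complex disc $|y-n|\le n/2$. So for complex $|w|\le L^5$, Taylor's theorem gives
$\Psi(w)=e^{-w}(1+o(1))$ and
\begin{equation}\label{eq:psi}
\psi(w)=\exp\Bigl(-w+\beta\gamma\bigl(\tfrac12w^2-w\bigr)+\beta^2\chi_2(w)
+\beta^3\chi_3(w)+O(\beta^4L^c)\Bigr),
\end{equation}
with polynomials $\chi_2$, $\chi_3$ independent of $a$. Put
$w_\pm(z)=\tau z+\beta(az^2\pm z/2)$ and
\begin{equation}\label{eq:h}
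h(z)=\Psi(w_-(z))-\Psi(w_+(z))
=\beta z\int_{-1/2}^{1/2}\psi(\tau z+\beta az^2+\beta zs)\,ds .
\end{equation}

We first turn \eqref{eq:Aa} into an integral. This classical device is also used
in \cite{Ma-Sh,Ma-Sh-Zh}. The function $w_-$ increases on $[1,\infty)$, and
$w_-(1)\ge\tau$. Let $J$ be the least positive integer with $w_-(J)\ge L^3$. Then
$J\ge3$, and both $\tau J$ and $\beta J^2$ are $O(L^3)$. The terms of
\eqref{eq:Aa} with $j>J$ contribute $O(n\phi(n)e^{-L^3})$, since $p$ is
nondecreasing. Applying \eqref{eq:HR} to the others, we get
$$
\frac{A_a(m,n)}{\phi(n)}=\sum_{j=1}^J(-1)^{j-1}h(j)+O(e^{-\tau}n^{-3}).
$$
Integrate $h(z)/\sin\pi z$ around the rectangle
$\frac32\le\Re z\le J+\frac12$, $|\Im z|\le L^2$. In this rectangle
$w_\pm(z)=O(L^4)$ and $\Re w_\pm(z)\ge w_-(\Re z)-1$. Thus $h(z)=O(e^{-L^3})$ on
the right side, and $h(z)/\sin\pi z=O(e^{-\tau-\pi L^2})$ on the horizontal sides.
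The residue theorem gives
\begin{equation}\label{eq:integral}
\frac{A_a(m,n)}{\phi(n)}=h(1)+\frac1{2i}\int_{3/2-iL^2}^{3/2+iL^2}
\frac{h(z)}{\sin\pi z}\,dz+O(e^{-\tau}n^{-3}).
\end{equation}

Next we expand $h(z)$ for $|z|\le2L^2$. Write $v=\tau z$. For fixed $v$ the
integral in \eqref{eq:h} is even in $z$. Hence \eqref{eq:psi} gives
\begin{equation}\label{eq:hexp}
h(z)=\beta ze^{-v}\exp\bigl(\beta B_1+\beta^2B_2+\beta^3B_3+O(\beta^4L^c)\bigr),
\end{equation}
where the $B_r$ are polynomials in $z^2$ and $v$, with
$$
B_1=-az^2+\gamma\bigl(\tfrac12v^2-v\bigr),\qquad
B_2=a\gamma z^2(v-1)+\chi_2(v)+\tfrac1{24}z^2 .
$$
Expanding the exponential, we find
$$
h(z)=\beta e^{-v}\Bigl(z+\sum_{r=1}^3\beta^rQ_r(z,v)+O(\beta^4L^c)\Bigr),
$$
where the polynomials $Q_r$ are odd in $z$, and $Q_1=zB_1$.

For $l\ge1$ let $\xi_l=(-d/d\tau)^l\xi$. Then
$$
\xi_l=e^{-\tau}+\frac1{2i}\int_{3/2-i\infty}^{3/2+i\infty}
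\frac{z^le^{-\tau z}}{\sin\pi z}\,dz\qquad(\tau\ge0).
$$
Indeed, for $\tau>0$ both sides equal $\sum_{j\ge1}(-1)^{j-1}j^le^{-\tau j}$, and
both are continuous at $0$. We have $\xi_1=\xi(1-\xi)\ge e^{-\tau}/4$. So
\eqref{eq:integral} becomes
\begin{equation}\label{eq:Aexp}
A_a(m,n)=\beta\phi(n)\,\xi_1\Bigl(1+\sum_{r=1}^3\beta^rS_r+O(\beta^4L^c)\Bigr),
\end{equation}
where $S_r$ arises from $Q_r$ on replacing each monomial $z^lv^b$ by
$\tau^b\xi_{l+b}/\xi_1$. This function of $\tau$ is even, because $\xi_1$ is even
and $l$ is odd. From $\xi_{l+1}=\xi_1\,d\xi_l/d\xi$ we see that each $\xi_l/\xi_1$
is a polynomial in $\xi$ with constant term $1$. Thus $S_r$ is a polynomial in
$\tau$ and $\xi$ which reduces to $Q_r(1,\tau)$ when $\xi$ is set equal to $0$.

Now take logarithms in \eqref{eq:Aexp}, and subtract the case $a=\frac32$ from the
case $a=\frac12$. This gives an expansion of the stated form, with
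$$
K_1=\frac{\xi_3}{\xi_1}=1-6\xi_1=1-\frac3{1+\cosh\tau}.
$$
When $\xi$ is set equal to $0$, the coefficient of $\beta^2$ in
$\log(1+\sum\beta^rS_r)$ becomes the value of $B_2$ at $z=1$, $v=\tau$, by
\eqref{eq:hexp}. Hence $K_2$ becomes $\gamma(1-\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point}]
We show in three ranges of $m$ that
$$
R(m)=\log\frac{M(m+1,n)\,N(m,n)}{N(m+1,n)\,M(m,n)}
$$
is defined and positive.

First let $0\le m\le\sqrt n\,L^2$. Since $K_3'=O(L^c)$ in this range, Lemma
\ref{lem:expansion} gives
$$
R(m)=\beta\int_{\beta m}^{\beta m+\beta}
\bigl(K_1'(\tau)+\beta K_2'(\tau)\bigr)\,d\tau+O(\beta^4L^c).
$$
For $\tau\ge0$ we have
$$
K_1'(\tau)=\frac{3\sinh\tau}{(1+\cosh\tau)^2}\ge0,\qquad
K_2'(\tau)=-\gamma+O\bigl((1+\tau)^ce^{-\tau}\bigr).
$$
As $3/\pi^2>\frac14$, there is an absolute constant $T$ such that
$K_2'(\tau)\ge\frac14$ for $\tau\ge T$. On $[0,T]$ we have $K_1'(\tau)\gg\tau$,
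while $K_2'(\tau)=O(\tau)$ because $K_2$ is even. Therefore
$K_1'+\beta K_2'\gg\min(\tau,\beta)$ for all $\tau\ge0$. The main term of $R(m)$
is thus $\gg\beta^3$, and $R(m)>0$.

Next let $\sqrt n\,L^2<m<n/2$, and put $\nu=n-m$. For both $m$ and $m+1$, the
terms of \eqref{eq:Aa} with $j\ge2$ contribute
$O(ne^{C\sqrt{\nu-m}})=O(ne^{C\sqrt\nu-L^2})$. Let $\phi_1(y)=\phi(y)-\phi(y-1)$.
From the formula for $\phi$,
$$
\log\phi_1(y)=C\sqrt y-\tfrac32\log y+\Omega(y^{-1/2})
$$
with $\Omega$ analytic at $0$. Using \eqref{eq:HR}, we obtain
$$
R(m)=\log\frac{\phi_1(\nu-1)^2}{\phi_1(\nu)\phi_1(\nu-2)}+O(n^{-2})
=\frac C4\,\nu^{-3/2}+O(n^{-2})>0 .
$$

Finally let $m\ge n/2$, and write $p_1(\nu)=p(\nu)-p(\nu-1)$. Only the term $j=1$
of \eqref{eq:Aa} survives, so
\begin{equation}\label{eq:edge}
M(m,n)=p_1(n-m),\qquad N(m,n)=p_1(n-m-1).
\end{equation}
Zhou \cite[Proposition 1.6]{Zh} proved that $M(m,n)^2>M(m-1,n)M(m+1,n)$ for
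$n\ge144$ and $n/2\le m\le n-72$. By \eqref{eq:edge} this implies
$p_1(\nu)^2>p_1(\nu-1)p_1(\nu+1)$ for all $\nu\ge72$, which gives $R(m)>0$ for
$m\le n-73$. On the other hand $R(n-72)<0$, because
$$
p_1(71)^2=609237^2<533623\cdot695578=p_1(70)\,p_1(72).
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:point}]
(a) Both counts are even in $m$, so let $m\ge0$. For $\beta m\le2$, Lemma
\ref{lem:expansion} gives $\log(M(m,n)/N(m,n))=\beta(K_1(\beta m)+O(\beta))$. The
function $K_1$ changes from negative to positive at its simple zero
$\log(2+\sqrt3)$. With Theorem \ref{thm:point}, this proves (a) for $m\le n-72$.

By \eqref{eq:edge} it remains to see that $p_1(\nu)>p_1(\nu-1)$ for $\nu\ge8$.
Adding $1$ to the largest part maps the partitions of $\nu-1$ without ones
injectively to those of $\nu$. The image omits $2+\cdots+2$ if $\nu$ is even, and
$3+3+3+2+\cdots+2$ if $\nu$ is odd.

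(b) We use the following property of mediants. Let $x_m$, $y_m$ be finitely
supported nonnegative sequences with tails $X_m=\sum_{r\ge m}x_r$ and
$Y_m=\sum_{r\ge m}y_r$. Suppose that $x_m/y_m$ is strictly decreasing for
$0\le m\le l$ and that $X_l/Y_l\ge X_{l+1}/Y_{l+1}$, all denominators being
positive. Then $x_l/y_l\ge X_l/Y_l$, so
$$
\frac{x_{l-1}}{y_{l-1}}>\frac{X_{l-1}}{Y_{l-1}}>\frac{X_l}{Y_l}.
$$
By downward induction, $X_m/Y_m$ is strictly decreasing for $0\le m\le l$.

Take $x_m=N(m,n)$, $y_m=M(m,n)$ and $l=n-72$. For $m\ge n/2$ we have
$X_m/Y_m=p(n-m-1)/p(n-m)$, which is strictly decreasing up to $m=n-26$ by
\eqref{eq:logconcave}. This proves (b).

(c) Apply the same property to the sequences $X_m$, $Y_m$ of (b), with $l=n-26$.
For $n/2\le m\le n$ the quotient of their tails is $\kappa(n-m)$, which is
nonincreasing in $m$ by Lemma \ref{lem:p}. So this quotient is nonincreasing for
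$0\le m\le n$. These tails are the values at $y=m-1$ of the piecewise linear
functions
$$
U(y)=\sum_{r>y}(r-y)N(r,n),\qquad V(y)=\sum_{r>y}(r-y)M(r,n).
$$
Hence $U/V$ is nonincreasing on $[0,n)$. It is not constant, since
$U(0)>0=U(n-1)$. For $s>1$,
$$
\sum_{m\ge1}m^sM(m,n)=s(s-1)\int_0^ny^{s-2}V(y)\,dy,
$$
and similarly for $N$ and $U$. So the reciprocal of the quotient in (c) is the mean
of $U/V$ for the probability density proportional to $y^{s-2}V(y)$. Its derivative
in $s$ is the covariance of $U/V$ and $\log y$, which is negative. The endpoint
$s=1$ is included by continuity.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Garvan \cite[\S7]{Ga11} raised the question of an elementary upper bound for
$\spt_k(n)$. Lemma \ref{lem:leibniz} gives one which is within a factor $4/3$ of
the truth whenever $k\ge2$. For all $k,n\ge1$,
$$
(1-4^{1-k})F_k(n)\le\spt_k(n)\le F_k(n)
=\sum_{r=k}^n\binom{r+k-2}{2k-2}\bigl(p(n-r)+p(n-r-1)\bigr).
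$$

Theorem \ref{thm:main} and Corollary \ref{cor:sharp} have no exceptional values.
Theorem \ref{thm:point} and Corollary \ref{cor:point} are proved only for large
$n$, and we have not computed a value of $n_0$. In particular, we do not know
whether Corollary \ref{cor:point}(c) holds for every $n\ge2$. If it does, then
the odd moments of Andrews, Chan and Kim can be inserted in the chain
\eqref{eq:chain} for all such $n$.

\section{Table}\label{sec:table}

The differences $\kappa(i+1)-\kappa(i)$ and $\rho(i+1)-\rho(i)$ in Lemma
\ref{lem:p} have the same signs as
$$
\Delta_1(i)=\pb(i)^2-\pb(i-1)\pb(i+1),\qquad
\Delta_2(i)=p(i-1)p(i)-p(i-2)p(i+1),
$$
respectively. These are listed below for $1\le i\le26$. The only other values
needed are $p(0)=1$ and $p(27)=3010$.
$$
\begin{array}{rrrrr|rrrrr}
i&p(i)&\pb(i)&\Delta_1(i)&\Delta_2(i)&i&p(i)&\pb(i)&\Delta_1(i)&\Delta_2(i)\\ \hline
1&1&2&0&1&14&135&508&2932&83\\
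2&2&4&2&-1&15&176&684&3036&429\\
3&3&7&1&1&16&231&915&8217&561\\
4&5&12&11&1&17&297&1212&7689&847\\
5&7&19&1&2&18&385&1597&20965&1155\\
6&11&30&45&2&19&490&2087&21311&2431\\
7&15&45&15&11&20&627&2714&48774&2310\\
8&22&67&124&0&21&792&3506&57324&5604\\
9&30&97&96&30&22&1002&4508&116986&6699\\
10&42&139&406&28&23&1255&5763&132465&10110\\
11&56&195&217&42&24&1575&7338&273396&14709\\
12&77&272&1249&70&25&1958&9296&326200&26670\\
13&101&373&953&217&26&2436&11732&598192&28938
\end{array}
$$

\end{document}
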